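\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{inva}{Invariant}
\newtheorem{cor}{Corollary}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{The random strategy in symmetric Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the uniformly random strategy for Maker is optimal, up to a constant factor in the bias, in every Maker-Breaker game with a transitive automorphism group and winning sets of bounded size. The factor is polynomial in the size of the winning sets and does not depend on the board. This extends the theorem of Bednarska and \L{}uczak on the $H$-subgraph game to all such games, and yields a formula for the order of their threshold bias. The main tool is a winning criterion for Breaker that involves only degrees. We also answer a question of Lamaison by constructing a hereditary graph property for which the random strategy is polynomially worse than optimal play.
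\end{abstract}

\section{Introduction}

A Maker-Breaker game is played on a finite board $X$ with a family $\cF$ of winning sets. In each round of the $(1:b)$ game, Maker takes one free element of $X$ and then Breaker takes $b$ free elements, or all of them if fewer remain. Maker's aim is to own an entire winning set. We write $N=|X|$, and we assume throughout that $\cF$ is non-empty and that all winning sets have at least two elements. The game has \emph{rank at most $k$} if they all have at most $k$ elements. The \emph{threshold bias} $b^*$ is the least positive integer $b$ for which Breaker has a winning strategy. Breaker then wins for every $b\geq b^*$, and clearly $b^*\leq N$.

Following \cite{GroSza,Lam}, we call a player {\tt Random}- if each of its moves is a uniformly random free element, and {\tt Clever}- if it maximizes its probability of winning. For a sequence of games, we write $b^*_{RC}\sim b^*_{CC}$ if there is a function $f$ such that, against {\tt CleverBreaker}, both {\tt RandomMaker} and {\tt CleverMaker} win with high probability when $b=o(f)$ and lose with high probability when $b=\omega(f)$. Thus $b^*_{RC}\sim b^*_{CC}$ says that playing at random costs Maker only a constant factor in the bias.

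Bednarska and \L{}uczak \cite{BedLuc} discovered that this happens in the $H$-subgraph game, in which Maker tries to claim a copy of a fixed graph $H$ in $K_n$. Here the threshold bias has order $n^{1/m_2(H)}$, where $m_2(H)$ is the maximum of $\frac{e(H')-1}{v(H')-2}$ over the subgraphs $H'$ with at least three vertices. Kusch, Ru\'e, Spiegel and Szab\'o \cite{KRSS} extended this to hypergraphs and to systems of linear equations, by means of general winning criteria which match under suitable conditions on the codegrees. Lamaison \cite{Lam} proved the corresponding results for minors and subdivisions. On the other hand, the random strategy is far from optimal in the connectivity and Hamiltonicity games \cite{GroSza,KriKro}.

These results raise the question of which features of a game make the random strategy work. We show that symmetry and small winning sets are enough.

\begin{defi}
A game $(X,\cF)$ is \emph{transitive} if the group of permutations of $X$ that preserve $\cF$ acts transitively on $X$.
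\end{defi}

\begin{theo}\label{main}
Consider a transitive game of rank at most $k$, and let $b$ be a positive integer with $2^{10}k^3b<b^*$. In the $(1:b)$ game, {\tt RandomMaker} loses against {\tt CleverBreaker} with probability at most
\[3\exp\left(-\frac{N}{2^{13}k^4b}\right).\]
In particular, {\tt RandomMaker} wins with high probability whenever $b=o(b^*/k^4)$, and $b^*_{RC}\sim b^*_{CC}$ for every sequence of transitive games of bounded rank.
\end{theo}

The second part follows from the first because $N\geq b^*$. Transitive games include those defined by a graph property on an edge-transitive graph or on a complete hypergraph, and those defined by a translation-invariant family in a finite group. Neither hypothesis can be omitted. Adding many elements that lie in no winning set ruins the random strategy without changing $b^*$, and in Section \ref{section4} we will see that the loss can have order $k/\log k$ in a transitive game.

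The difficulty in Theorem \ref{main} lies on Breaker's side, as we need a good strategy for a game about which almost nothing is known. Suppose that all winning sets have size $k$, and let $\Delta_\ell$ be the largest number of them that contain a given $\ell$-set. The criterion of \cite{KRSS} gives $b^*=O(\Delta_1^{1/(k-1)})$, provided that there is $\epsilon>0$ with $\Delta_\ell^{1/(k-\ell)}N^\epsilon=O(\Delta_1^{1/(k-1)})$ for all $2\leq\ell<k$. We remove this condition, and with it all dependence on the size of the board.

\begin{theo}\label{degree}
Consider any game in which all winning sets have size $k$ and every element lies in at most $\Delta$ of them. Breaker wins the $(1:b)$ game whenever $b\geq 2k\Delta^{1/(k-1)}$.
\end{theo}

The exponent is best possible. Let the winning sets be the vertex sets of the root-to-leaf paths in a complete $(b+1)$-ary tree with $k$ levels. Then $\Delta=(b+1)^{k-1}$, and Maker wins by starting at the root and always descending into an untouched subtree.

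Our method also identifies the threshold. A \emph{cover} of $\cF$ is a family $\cG$ of sets of size at least two such that every winning set contains a member of $\cG$. Let $\beta(\cF)$ be the least number $\beta$ for which there is a cover in which, for each $j\geq 2$, every element lies in at most $\beta^{j-1}$ members of size $j$.

\begin{theo}\label{formula}
Every game of rank at most $k$ satisfies $b^*\leq 7k\beta(\cF)$. If the game is transitive, then also $b^*\geq 2^{-14}k^{-4}\beta(\cF)$.
\end{theo}

\begin{cor}\label{orbit}
Let $\Gamma$ be a transitive permutation group on $X$, and let the winning sets be the images of a fixed set $A$ of size $k$. Writing $\Gamma T$ for the family of images of $T$, we have
\[b^*=\Theta_k\left(\min_{T\subseteq A,\ |T|\geq 2}\left(\frac{|\Gamma T|}{N}\right)^{1/(|T|-1)}\right).\]
\end{cor}

For the symmetric group acting on $E(K_n)$, this is the formula of Bednarska and \L{}uczak. For a new example, fix $d\geq 2$ and let Maker try to claim all edges of a $d$-dimensional subcube of the hypercube $Q_n$. Then
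\begin{equation}\label{cube}
b^*=\Theta\left(n^{(d-1)/(d2^{d-1}-1)}\right).
\end{equation}
This is less than $\log N$ for large $n$, so the example is outside the range of the criterion in \cite{KRSS}.

Finally, we turn to large winning sets. A graph property is \emph{hereditary increasing} if it is preserved by adding edges and vertices. Lamaison \cite{Lam} asked whether $b^*_{RC}\sim b^*_{CC}$ holds for the game on $E(K_n)$ defined by any such property. Theorem \ref{main} shows that the two thresholds are within a factor of $n^{o(1)}$ if the minimal winning sets have $n^{o(1)}$ edges. In general the answer is negative.

\begin{theo}\label{hered}
For every $0<\epsilon<\frac12$ there is a hereditary increasing property such that, in the corresponding game on $E(K_n)$, {\tt CleverMaker} wins with bias $\lceil\sqrt n\rceil$ for all large $n$, while {\tt RandomMaker} loses with high probability against {\tt CleverBreaker} with bias $\lceil n^\epsilon\rceil$.
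\end{theo}

Theorems \ref{main} and \ref{degree} are proved in Section \ref{section2}, and Theorem \ref{formula} and its consequences in Section \ref{section3}. Section \ref{section4} deals with large winning sets and contains the proof of Theorem \ref{hered}.

\subsection{Notation}

We write $M_t$ and $F_t$ for the set of Maker's elements and the set of free elements after $t$ rounds. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. A \emph{weight function} assigns a non-negative real number to each non-empty subset of $X$. The random set $X_p$ contains each element of $X$ independently with probability $p$.

\section{Proof of Theorem \ref{main}}\label{section2}

We first show that Breaker wins if the winning sets have a fractional cover which is light at every element. In a transitive game with no such cover, linear programming duality gives a well-spread weighting of the winning sets. We then show that this weighting is enough for {\tt RandomMaker} to win.

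\subsection{Safe sets}

For a weight function $\lambda$ and a set $S\subseteq X$, define
\[Z_\lambda(S)=\sum_{\mathcal M}\prod_{L\in\mathcal M}(-\lambda(L)),\]
where $\mathcal M$ ranges over all families of pairwise disjoint non-empty subsets of $S$, including the empty family. This number depends only on the weights of the subsets of $S$. Separating the families that cover a given $x\in S$, we get
\begin{equation}\label{rec}
Z_\lambda(S)=Z_\lambda(S-x)-\sum_{x\in L\subseteq S}\lambda(L)Z_\lambda(S\setminus L).
\end{equation}

We say that $U$ is \emph{$\lambda$-safe} if $Z_\lambda(S)>0$ for all $S\subseteq U$. Subsets of safe sets are safe. For a $\lambda$-safe set $U$ and $L\subseteq U$, we put
\[\rho_\lambda(L,U)=\frac{Z_\lambda(U\setminus L)}{Z_\lambda(U)}.\]

Safety is a form of Shearer's condition for the local lemma \cite{She}. Shearer's condition has recently been used in the unbiased degree game by Chen, Chen and Yang \cite{CCY}. The following facts are standard (see \cite{ScoSok}), and we include their short proofs.

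\begin{lemma}\label{shearer} Let $\lambda$ be a weight function.
\begin{enumerate}[label=(\roman*)]
\item If $\sum_{L\ni x}2^{|L|-1}\lambda(L)\leq\frac12$ for every $x\in X$, then $X$ is $\lambda$-safe.
\item If $U$ is $\lambda$-safe and $L\subseteq S\subseteq U$, then $\rho_\lambda(L,S)\leq\rho_\lambda(L,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we show by induction on $|S|$ that $Z_\lambda(S)\geq\frac12Z_\lambda(S-x)>0$ for all $x\in S$. The induction hypothesis gives $Z_\lambda(S\setminus L)\leq 2^{|L|-1}Z_\lambda(S-x)$ whenever $x\in L\subseteq S$, and the claim follows from \eqref{rec}.

For (ii), use induction on $|U|$. The case $L=\emptyset$ is trivial, so let $x\in L$. By \eqref{rec},
\[\frac1{\rho_\lambda(\{x\},S)}=1-\sum_{L'\subseteq S-x}\lambda(L'+x)\rho_\lambda(L',S-x).\]
By the induction hypothesis for $U-x$, the sum does not decrease when $S$ is replaced by $U$. Hence $\rho_\lambda(\{x\},S)\leq\rho_\lambda(\{x\},U)$. Now write $\rho_\lambda(L,S)=\rho_\lambda(\{x\},S)\rho_\lambda(L-x,S-x)$, and apply the induction hypothesis to the second factor.
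\end{proof}

The next lemma is the heart of the proof. When the weights increase, a safe set may stop being safe. The lemma bounds the number of elements that must be deleted to repair it, and the bound is linear in the increase.

\begin{lemma}\label{repair}
Let $\lambda$ and $\mu$ be weight functions, and let $U$ be $\lambda$-safe. There is a set $D\subseteq U$ such that $U\setminus D$ is $(\lambda+\mu)$-safe and
\[|D|\leq\Phi(U,\lambda,\mu):=\sum_{\emptyset\neq L\subseteq U}|L|\,\mu(L)\,\rho_\lambda(L,U).\]
\end{lemma}

\begin{proof}
We use induction on the number of sets $L\subseteq U$ with $\mu(L)>0$. If there are none, take $D=\emptyset$. Otherwise fix one such set $L_0$, and put
\[a=\mu(L_0),\qquad\theta=a\rho_\lambda(L_0,U),\qquad U_1=U\setminus L_0.\]
Obtain $\mu'$ from $\mu$ by changing the weight of $L_0$ to zero, and obtain $\lambda'$ from $\lambda$ by adding $a$ to the weight of $L_0$. Thus $\lambda'+\mu'=\lambda+\mu$, and
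\begin{equation}\label{split}
\Phi(U,\lambda,\mu)=\theta|L_0|+\Phi(U,\lambda,\mu').
\end{equation}
There are two ways to apply the induction hypothesis.
\begin{itemize}
\item We can delete $L_0$. The set $U_1$ is $\lambda$-safe, and $\mu$ agrees with $\mu'$ on its subsets. So there is a valid set $D$ of size at most $|L_0|+\Phi_1$, where $\Phi_1=\Phi(U_1,\lambda,\mu')$.
\item If $U$ is $\lambda'$-safe, we can keep $L_0$. Then there is a valid set $D$ of size at most $\Phi_2=\Phi(U,\lambda',\mu')$.
\end{itemize}

\textbf{Case 1:} $\theta\geq1$. By Lemma \ref{shearer}(ii) we have $\Phi_1\leq\Phi(U,\lambda,\mu')$. By \eqref{split}, the first option gives the required bound.

\textbf{Case 2:} $\theta<1$. From the definition of $Z$, for every $S\subseteq U$ we have
\begin{equation}\label{linear}
Z_{\lambda'}(S)=\begin{cases}Z_\lambda(S)-aZ_\lambda(S\setminus L_0)&\text{if }L_0\subseteq S,\\ Z_\lambda(S)&\text{otherwise.}\end{cases}
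\end{equation}
Lemma \ref{shearer}(ii) now gives $Z_{\lambda'}(S)\geq(1-\theta)Z_\lambda(S)>0$, with equality in the first inequality for $S=U$. In particular, both options are available. Applying \eqref{linear} to $S=U\setminus L$ and dividing by $Z_\lambda(U)$, we obtain
\[\rho_\lambda(L,U)=\begin{cases}(1-\theta)\rho_{\lambda'}(L,U)+\theta\rho_\lambda(L,U_1)&\text{if }L\subseteq U_1,\\ (1-\theta)\rho_{\lambda'}(L,U)&\text{otherwise.}\end{cases}\]
Multiply by $|L|\mu'(L)$ and sum over $L$. Together with \eqref{split}, this gives
\[\Phi(U,\lambda,\mu)=\theta\left(|L_0|+\Phi_1\right)+(1-\theta)\Phi_2.\]
So at least one of the two options gives the required bound.
\end{proof}

\subsection{Breaker's strategy}

We say that a move by Maker \emph{completes} a set if Maker owns the whole set after the move but not before it.

\begin{lemma}\label{breaker}
Let $b$ be a positive integer, and let $w$ be a weight function such that
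\begin{equation}\label{light}
\sum_{T\ni x}(|T|-1)!\left(\frac2b\right)^{|T|-1}w(T)\leq\frac12\qquad\text{for every }x\in X.
\end{equation}
In the $(1:b)$ game, Breaker can ensure that the sets completed by any single move of Maker have total weight less than $1$.
\end{lemma}

\begin{proof}
For a non-empty set $L$, let
\[w_t(L)=\sum_{T:\ T\setminus M_t=L}w(T),\qquad\lambda_t(L)=\frac{(|L|-1)!}{b^{|L|-1}}\,w_t(L).\]
Breaker maintains the following property.

\begin{inva}\label{inv} The set $F_t$ is $\lambda_t$-safe.\end{inva}

For $t=0$ this follows from \eqref{light} and Lemma \ref{shearer}(i). Suppose that it holds after $t$ rounds, that Maker now claims $x$, and let $U=F_t-x$. Since $Z_{\lambda_t}(F_t)>0$, equation \eqref{rec} gives
\begin{equation}\label{key}
\lambda_t(\{x\})+\sum_{\emptyset\neq L\subseteq U}\lambda_t(L+x)\,\rho_{\lambda_t}(L,U)<1.
\end{equation}
The first term equals $w_t(\{x\})$, which is the total weight of the sets completed by this move. So this weight is less than $1$.

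For non-empty $L\subseteq U$ we have $w_{t+1}(L)=w_t(L)+w_t(L+x)$. Therefore $\lambda_{t+1}=\lambda_t+\mu$ on the subsets of $U$, where
\[\mu(L)=\frac{(|L|-1)!}{b^{|L|-1}}\,w_t(L+x)=\frac b{|L|}\,\lambda_t(L+x).\]
By \eqref{key}, $\Phi(U,\lambda_t,\mu)<b$. Lemma \ref{repair} gives a set $D\subseteq U$ with $|D|<b$ such that $U\setminus D$ is $\lambda_{t+1}$-safe. Breaker claims $D$ and makes the rest of the move arbitrarily. Then $F_{t+1}\subseteq U\setminus D$, so Invariant \ref{inv} holds after $t+1$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Give weight $1$ to the winning sets and weight $0$ to all other sets. The sum in \eqref{light} is at most $\Delta(k-1)!(2/b)^{k-1}\leq(k-1)!/k^{k-1}\leq\frac12$. By Lemma \ref{breaker}, Breaker can prevent every winning set from being completed.
\end{proof}

\subsection{Covers and packings}

The following lemma is the only step in the proof of Theorem \ref{main} that uses symmetry. The duality behind it is in the spirit of Talagrand's duality between fractional covers and spread measures \cite{Tal}. Covers by sets of size at least two also appear in the container lemma of Campos and Samotij \cite{CamSam}.

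\begin{lemma}\label{dual}
Consider a transitive game of rank at most $k$, and let $B>0$. At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is a weight function $w$, supported on sets of size between $2$ and $k$, which satisfies \eqref{light} with $B$ in place of $b$, and such that $\sum_{T\subseteq A}w(T)\geq|A|$ for every $A\in\cF$.
\item There are numbers $y_A\geq0$ for $A\in\cF$ such that $\sum_A|A|y_A=N/2$ and
\begin{equation}\label{spread}
\sum_{A\supseteq T}y_A\leq|T|!\left(\frac2B\right)^{|T|-1}\qquad\text{for every non-empty }T\subseteq X.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear program with variables $w(T)\geq0$ for $2\leq|T|\leq k$, with constraints $\sum_{T\subseteq A}w(T)\geq|A|$ for $A\in\cF$, and with the objective of minimizing $\sum_T|T|!(2/B)^{|T|-1}w(T)$. It is feasible and bounded. Its dual maximizes $\sum_A|A|y_A$ over all $y\geq0$ that satisfy \eqref{spread} for $2\leq|T|\leq k$. By averaging over the automorphism group, we can choose optimal solutions $w$ and $y$ that are invariant under it.

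Suppose that the optimum is at most $N/2$. The sum in \eqref{light}, with $B$ in place of $b$, does not depend on $x$, and adding it over all $x$ gives the objective. So (a) holds.

Otherwise, scale $y$ down until $\sum_A|A|y_A=N/2$. The sums $\sum_{A\ni x}y_A$ are all equal and add up to $N/2$, so \eqref{spread} holds for $|T|=1$ as well. It is trivial for $|T|>k$. So (b) holds.
\end{proof}

\subsection{The random strategy}

We will use the weighted form of Janson's inequality (see \cite[Remark 3]{RioWar}).

\begin{theo}\label{janson}
Let $c_A\geq0$ for $A\in\cF$, not all zero, and let $0<p<1$. Put $Y=\sum_Ac_Ap^{|A|}$ and $\Lambda=\sum c_Ac_{A'}p^{|A\cup A'|}$, where the last sum is over all ordered pairs with $A\cap A'\neq\emptyset$, including those with $A=A'$. Then $X_p$ contains no member of $\cF$ with probability at most $\exp(-Y^2/(2\Lambda))$.
\end{theo}

The passage from Janson's inequality to the random strategy follows the approach of \cite{BedLuc} and \cite{KRSS}: a random set still contains a winning set after Breaker has taken a small part of it.

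\begin{lemma}\label{maker}
Let $b$ be a positive integer. Suppose that a game of rank at most $k$ satisfies alternative (b) of Lemma \ref{dual} with $B=2^{10}k^3b$. In the $(1:b)$ game, {\tt RandomMaker} loses against any strategy with probability at most $3\exp(-N/(2^{13}k^4b))$.
\end{lemma}

\begin{proof}
Let $p=1/(2^8k^2b)$ and $\gamma=pN/k^2$. We have $2k/(Bp)=\frac12$, and the bound to be proved is $3e^{-\gamma/32}$.

Apply Theorem \ref{janson} with $c_A=y_Ap^{-|A|}$. Then $Y=\sum_Ay_A\geq N/(2k)$, and \eqref{spread} gives
\begin{align*}
\Lambda=\sum_{A\cap A'\neq\emptyset}y_Ay_{A'}p^{-|A\cap A'|}
&\leq\sum_Ay_A\sum_{\emptyset\neq T\subseteq A}p^{-|T|}\,|T|!\left(\frac2B\right)^{|T|-1}\\
&\leq Y\,\frac kp\sum_{j\geq1}\left(\frac{2k}{Bp}\right)^{j-1}=\frac{2kY}p.
\end{align*}
Consequently
\begin{equation}\label{tail}
\Pr(X_p\text{ contains no winning set})\leq e^{-pY/(4k)}\leq e^{-\gamma/8}.
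\end{equation}

Fix a deterministic strategy for Breaker. Give the elements of $X$ independent uniform labels in $[0,1]$, hidden from Breaker, and let Maker always claim the free element with the smallest label. We reveal the label of each element when it is claimed. Given everything revealed so far, the labels of the free elements are independent and uniform on $[\ell,1]$, where $\ell$ is the label of Maker's latest element, or $0$ before the first move. Hence Maker is following the random strategy. Moreover, each element claimed by Breaker has label at most $2p$ with conditional probability at most $2p$.

Let $R$ be the set of elements with label at most $2p$, and let $m=\lfloor4pN\rfloor$. Let $Q$ be the number of elements of $R$ that Breaker claims in the first $m$ rounds. Then
\[\mathbb E\,2^Q\leq(1+2p)^{bm}\leq e^{8p^2bN}=e^{\gamma/32}.\]
By the inequalities of Markov and Chernoff,
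\[\Pr\left(2^Q>e^{\gamma/16}\right)\leq e^{-\gamma/32},\qquad\Pr(|R|>m)\leq e^{-2pN/3}\leq e^{-\gamma/32}.\]

It remains to bound the probability of the event $E$ that Maker loses, $2^Q\leq e^{\gamma/16}$ and $|R|\leq m$. Maker plays in $R$ whenever possible. So if $E$ holds, then all of $R$ is claimed within $m$ rounds, and all but $Q$ of its elements belong to Maker.

Form $R'$ by keeping each element of $R$ independently with probability $\frac12$, so that $R'$ is distributed as $X_p$. Condition on any labelling for which $E$ holds. With probability $2^{-Q}\geq e^{-\gamma/16}$, the set $R'$ consists only of Maker's elements, and thus contains no winning set. Comparing with \eqref{tail}, we get $e^{-\gamma/16}\Pr(E)\leq e^{-\gamma/8}$. Hence $\Pr(E)\leq e^{-\gamma/16}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{dual} with $B=2^{10}k^3b$. Suppose that (a) holds, and let Breaker follow the strategy of Lemma \ref{breaker} in the $(1:B)$ game. If Maker claims a winning set $A$, then every non-empty subset of $A$ is completed by one of the $|A|$ moves made in $A$. This gives $\sum_{T\subseteq A}w(T)<|A|$, which contradicts (a). So Breaker wins with bias $B$, which is impossible because $B<b^*$. Therefore (b) holds, and Lemma \ref{maker} finishes the proof.
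\end{proof}

\section{Proof of Theorem \ref{formula}}\label{section3}

Write $\beta=\beta(\cF)$. We have $1\leq\beta\leq N$, since the family of all pairs is a cover.

For the upper bound, take a cover that attains $\beta$. We may assume that its members have size at most $k$. Give them weight $1$, give all other sets weight $0$, and let $b=\lceil6k\beta\rceil\leq7k\beta$. The sum in \eqref{light} is at most
\[\sum_{j=2}^k(j-1)!\left(\frac{2\beta}b\right)^{j-1}\leq\sum_{j\geq2}3^{1-j}=\frac12.\]
By Lemma \ref{breaker}, Breaker can prevent Maker from completing any member of the cover, and so wins the game.

For the lower bound, apply Lemma \ref{dual} with $B=2^{10}k^3b^*$. Suppose first that (b) holds. With bias $b^*$ Breaker has a strategy that always wins, so the bound in Lemma \ref{maker} must be at least $1$. This gives $\beta\leq N\leq2^{14}k^4b^*$.

Suppose now that (a) holds, and let
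\[\cG=\left\{T:\ 2\leq|T|\leq k,\ \ w(T)\geq\frac{(|T|-1)!}{(2k)^{|T|-1}}\right\}.\]
If a winning set $A$ contained no member of $\cG$, we would have
\[\sum_{T\subseteq A}w(T)\leq\sum_{j\geq2}\binom{|A|}j\frac{(j-1)!}{(2k)^{j-1}}\leq|A|\sum_{j\geq2}\frac{2^{1-j}}j<|A|.\]
So $\cG$ is a cover. Each of its members of size $j$ through $x$ contributes at least $(kB)^{1-j}$ to the sum in \eqref{light}, taken with $B$ in place of $b$. Hence there are at most $(kB)^{j-1}$ such members, and $\beta\leq kB=2^{10}k^4b^*$. This proves Theorem \ref{formula}.

\begin{proof}[Proof of Corollary \ref{orbit}]
Let $\beta_0$ be the minimum of $(|T||\Gamma T|/N)^{1/(|T|-1)}$ over all $T\subseteq A$ with $|T|\geq2$. This is within a factor of $2$ of the minimum in the statement. For each such $T$, the family $\Gamma T$ is a cover in which every element has degree $|T||\Gamma T|/N$. Thus $\beta\leq\beta_0$.

Conversely, let $\cG$ be a cover that attains $\beta$. It has at most $N\beta^{j-1}/j$ members of size $j$, while $|\Gamma T|\geq N\beta_0^{j-1}/j$ for every $T\subseteq A$ of size $j\geq 2$. For a uniformly random $g\in\Gamma$, the set $gA$ contains a member of $\cG$, and $gT$ is uniform in $\Gamma T$. Therefore
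\[1\leq\sum_{T\subseteq A}\Pr(gT\in\cG)\leq\sum_{j=2}^k\binom kj\left(\frac\beta{\beta_0}\right)^{j-1}\leq\sum_{j=2}^k\left(\frac{k^2\beta}{\beta_0}\right)^{j-1}.\]
This forces $\beta\geq\beta_0/(2k^2)$, and Theorem \ref{formula} gives the result.
\end{proof}

To deduce \eqref{cube}, let $\Gamma$ be the automorphism group of $Q_n$ acting on its $N=n2^{n-1}$ edges, and let $A$ be the edge set of a $d$-dimensional subcube. Let $T\subseteq A$ with $|T|\geq2$, and let $r$ be the dimension of the smallest subcube containing $T$. Then $2\leq r\leq d$ and $|T|\leq r2^{r-1}$. There are $\binom nr2^{n-r}$ subcubes of dimension $r$, so $|\Gamma T|/N=\Theta(n^{r-1})$. Since $(r-1)/(r2^{r-1}-1)$ decreases for $r\geq2$, the smallest exponent of $n$ in Corollary \ref{orbit} is attained by $T=A$.

\section{Games with large winning sets}\label{section4}

In this section {\tt CleverMaker} will use the following case of Beck's criterion \cite{Beck}, stated with the usual roles of the players exchanged.

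\begin{theo}\label{beck}
Let $\mathcal A$ be a family of subsets of the board with $\sum_{A\in\mathcal A}2^{-|A|/b}<\frac12$. In the $(1:b)$ game, Maker can claim an element of every member of $\mathcal A$.
\end{theo}

We first show that the loss in Theorem \ref{main} must grow with $k$, using the box game of Chv\'atal and Erd\H{o}s \cite{ChvErd}. Let $k$ be a multiple of $4$, and let the board consist of $k$ disjoint boxes of size $s=kb/4$. The winning sets are the sets with exactly one element in each box. This game is transitive, and Theorem \ref{beck} gives
\[b^*\geq\frac{s}{\log_2(2k)}=\frac{k}{4\log_2(2k)}\,b.\]
With bias $b$, Breaker can claim a fixed box in $k/4$ rounds unless Maker plays in it. In each of these rounds there are at least $(k-2)s$ free elements outside the box, so {\tt RandomMaker} hits it with probability at most $1/(k-1)$. Thus {\tt RandomMaker} wins with probability at most $\frac k{4(k-1)}\leq\frac13$.

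\begin{proof}[Proof of Theorem \ref{hered}]
Put $\alpha=\frac12-\frac\epsilon4$, $\kappa=\lceil8/\epsilon\rceil$ and $K=4\kappa+5$. Consider the property of containing a subgraph $G$ with
\[\chi(G)>Kv(G)^\alpha.\]
It is hereditary increasing. We assume throughout that $n$ is large.

Let $b=\lceil\sqrt n\rceil$. As in the colorability game of \cite{HKSS}, {\tt CleverMaker} wins by destroying all large independent sets. For $s=\lceil4b\log_2n\rceil+1$ we have $\binom ns2^{-\binom s2/b}\leq n^{-s}<\frac12$. By Theorem \ref{beck}, Maker can claim an edge inside every set of $s$ vertices. The resulting graph has chromatic number at least $n/s>Kn^\alpha$.

Now let $b=\lceil n^\epsilon\rceil$, and suppose that Maker plays at random. Identify the vertex set with $\{1,\dots,n\}$, and call $|i-j|$ the \emph{length} of the edge $ij$. Breaker always claims the shortest free edges. Fewer than $dn$ edges have length at most $d$, so Maker can claim such an edge only in a round $t\leq\lceil dn/b\rceil\leq2dn/b$.

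Let $t_0$ be the number of rounds of the game, and let $M'$ be Maker's final graph without the edge claimed in round $t_0$. In round $t$ Maker chooses among $f_t=\binom n2-(t-1)(b+1)$ edges. Define
\[\pi_d=\sum_{t<t_0,\ t\leq2dn/b}\frac1{f_t}.\]
The probability that given edges are claimed by Maker in given distinct rounds $t_1,\dots,t_h$ is at most $\prod_i1/f_{t_i}$. Summing over the possible rounds, any $h$ given edges of length at most $d$ all lie in $M'$ with probability at most $\pi_d^h$.

If $d\leq n/16$, then every term of $\pi_d$ has $f_t\geq n^2/8$, so $\pi_d\leq16d/(bn)$. For every $d$, the bound $f_t\geq(t_0-t)b$ gives $\pi_d\leq3\ln n/b$. Combining the two bounds, for every $d$ we have
\[\pi_d\leq\frac{48\ln n}b\cdot\frac dn.\]

We claim that, with high probability, every set $S$ of $s\geq2$ vertices satisfies
\begin{equation}\label{sparse}
e(M'[S])<\kappa s+s^2n^{-\epsilon/2}\,\frac dn,\qquad\text{where }d=\max S-\min S.
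\end{equation}
Indeed, let $h$ be the right-hand side rounded up. The probability that $S$ violates \eqref{sparse} is at most
\[\binom{\binom s2}h\pi_d^h\leq\left(\frac{es^2\pi_d}{2h}\right)^h\leq\left(24e\,n^{-\epsilon/2}\ln n\right)^h\leq n^{-\epsilon\kappa s/4}\leq n^{-2s}.\]
There are at most $n^s$ sets of size $s$, so the claim follows from the union bound.

Assume that \eqref{sparse} holds for all $S$, and let $G$ be a subgraph of $M'$ with $m\geq1$ vertices. Split $\{1,\dots,n\}$ into $r=\lceil m^\alpha\rceil$ intervals of diameter at most $n/r$. Suppose that the $i$-th interval contains $m_i$ vertices of $G$. By \eqref{sparse}, every subgraph of $G$ on these vertices has average degree at most $2\kappa+2m_in^{-\epsilon/2}/r$. Coloring each interval greedily with its own colors, we obtain
\[\chi(G)\leq(2\kappa+1)r+\frac{2mn^{-\epsilon/2}}r\leq(4\kappa+4)m^\alpha,\]
where we used $r\leq2m^\alpha$ and $m^{1-2\alpha}=m^{\epsilon/2}\leq n^{\epsilon/2}$. Maker's last edge increases the chromatic number of any subgraph by at most one. So every subgraph $G$ of Maker's final graph has $\chi(G)\leq Kv(G)^\alpha$, and Breaker wins.
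\end{proof}

\section{Concluding remarks}

In transitive games of rank at most $k$, the largest possible cost of playing at random lies between $\Omega(k/\log k)$ and $O(k^4)$. We have not determined its exponent, and we expect the lower bound to be closer to the truth. Even for fixed $k$ the cost need not be $1+o(1)$, as Lamaison \cite{Lam} showed for the game of building a path on eleven vertices.

The factor $2k$ in Theorem \ref{degree} arises in Lemma \ref{repair}, where Breaker deletes all of $L_0$ rather than a single element of it. It would be interesting to know whether this factor can be replaced by an absolute constant. The example of the tree shows that this would be best possible.

\end{document}
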